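# Regular solutions of quantum master equations: A dissipativity approach

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Mora's theorems on quantum master equations (QMEs) with unbounded coefficients. If the linear stochastic Schrödinger equation has solutions of finite energy, then the QME has a unique solution semigroup. This semigroup is the average of the quantum trajectories, and it preserves finite-energy states. The proof rests on two computations. A singular value decomposition shows that the Lindblad operator is dissipative on finite-rank operators, and the scalar Itô formula gives the range condition of the Lumer–Phillips theorem. Neither uniqueness nor the Markov property of the trajectories is needed. The same Itô computation yields the theorem on regular stationary states.

## 1. Introduction

To follow the mean value of an unbounded observable of an open quantum system, one must know that states of finite energy keep finite energy. Mora [10] proved this, together with the well-posedness of the master equation, under a nonexplosion hypothesis on the quantum trajectories. Our purpose is to derive his main theorems by a shorter argument.

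### 1.1. Gorini–Kossakowski–Sudarshan–Lindblad equations

Let $G,L_1,L_2,\dots$ be linear operators in a separable complex Hilbert space $\mathfrak h$, formally related by $G+G^*+\sum_kL_k^*L_k=0$. The QME for the state of the system is

$$
\frac{d}{dt}\rho_t(\varrho)=G\rho_t(\varrho)+\rho_t(\varrho)G^*+\sum_{k=1}^\infty L_k\rho_t(\varrho)L_k^*,\qquad \rho_0(\varrho)=\varrho. \tag{1.1}
$$

Observables obey the adjoint equation

$$
\frac{d}{dt}\mathcal T_t(A)=\mathcal T_t(A)G+G^*\mathcal T_t(A)+\sum_{k=1}^\infty L_k^*\mathcal T_t(A)L_k,\qquad \mathcal T_0(A)=A. \tag{1.2}
$$

### 1.2. Stochastic Schrödinger equations (SSEs)

Let $W^1,W^2,\dots$ be independent real Wiener processes. The linear SSE is

$$
dX_t=GX_t\,dt+\sum_{k=1}^\infty L_kX_t\,dW^k_t. \tag{1.3}
$$

With $a_k(y)=\Re\langle y,L_ky\rangle$, the nonlinear SSE on the unit sphere is

$$
dY_t=\Big(GY_t+\sum_{k=1}^\infty\big(a_k(Y_t)L_kY_t-\tfrac12a_k(Y_t)^2Y_t\big)\Big)dt+\sum_{k=1}^\infty\big(L_kY_t-a_k(Y_t)Y_t\big)\,dW^k_t. \tag{1.4}
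$$

Energy is measured by a positive self-adjoint operator $C$. As in [10], the standing assumption is that (1.3) has solutions for which $\mathbb E\|CX_t\|^2$ is locally bounded.

### 1.3. Principal objectives

We prove the following statements. The last three are the results that [10] calls its main theorems.

- **(O1)** The formula $\rho_t(\mathbb E|X_0\rangle\langle X_0|)=\mathbb E|X_t\rangle\langle X_t|$ defines a contraction semigroup on the trace class, which preserves finite-energy states ([10], Theorems 4.1–4.3).
- **(O2)** For such states, $\rho_t(\varrho)$ satisfies (1.1) ([10], Theorem 4.4).
- **(O3)** No other semigroup solves (1.1) ([10], Theorem 4.5).
- **(O4)** A finite-energy invariant measure of (1.4) yields a finite-energy stationary solution of (1.1) ([10], Theorem 5.2).

We also obtain the results of [10] on (1.2). Our hypotheses are implied by those of [10], and the derivative in (O2) is obtained in trace norm rather than weakly. We do not revisit the applications to particular models.

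### 1.4. Approach

The operator-theoretic treatment of (1.1) goes back to the minimal solution of Davies [4]; see also Chebotarev and Fagnola [2] and Fagnola [6]. It assumes that $G$ generates a contraction semigroup. In that theory, trace preservation is equivalent to finite-rank operators forming a core, and also to the absence of bounded eigenvectors of the form generator with positive eigenvalue. Probabilistic representations were established by Barchielli and Holevo [1] for bounded coefficients, and by Holevo [9] under generation assumptions on $G$. More recently, Gondolf, Möbus and Rouzé [8] used Hille–Yosida and Lumer–Phillips theory for bosonic polynomial coefficients satisfying a sequence of moment bounds. Van Luijk [13] studied energy growth for generators of standard form.

Mora [10] makes no generation assumption on $G$. He defines $\rho_t$ by averaging trajectories, and then verifies its properties one at a time, through twenty-one lemmas. The argument uses:

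- the Markov property of (1.3) and (1.4);
- an Itô formula for regularized time-dependent observables;
- weak compactness in $L^2$, to prove continuity of the right-hand side of (1.1);
- a change of measure, together with uniqueness in law for (1.4).

We construct the generator first, and none of these steps is then required.

### 1.5. Technical ideas

Let $\mathcal L_0$ be the right-hand side of (1.1), restricted to the span of the operators $|x\rangle\langle y|$ with $x,y\in\mathcal D(C)$. This operator is dissipative for purely algebraic reasons.

If a bounded operator $A$ annihilates the range of $I-\mathcal L_0$, then Itô's formula gives $\mathbb E\langle X_t,AX_t\rangle=e^t\langle x,Ax\rangle$ for a trajectory starting at $x$. The left side is bounded in $t$, so $A=0$. Hence the closure of $\mathcal L_0$ generates a contraction semigroup. Finite-energy states lie in the domain of this generator, so differentiability in time is automatic.

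Several ingredients are borrowed.

- The singular value computation in Lemma 6.1 is that of Siemon, Holevo and Werner ([12], Section II.B), who use it to bound the jump part of a standard generator by its no-event part.
- The range condition is the classical eigenvector criterion mentioned above [4, 6].
- Applying Itô's formula to $|X_t\rangle\langle X_t|$, and reducing (O3) to uniqueness for (1.2), are both as in [10].

Our contribution is to combine these ingredients so that the mere existence of trajectories gives all of (O1)–(O4).

### 1.6. Outline

Section 2 states the hypotheses and treats (1.2). Section 3 describes regular density operators. Sections 4 and 5 state the main theorems, and Section 6 contains all the proofs.

### 1.7. Notation

The scalar product is linear in its second argument, and $|x\rangle\langle y|z=\langle y,z\rangle x$. We write $\mathfrak L(\mathfrak h)$ for the bounded operators, $\mathfrak L_1(\mathfrak h)$ for the trace class with norm $\|\cdot\|_1$, and $\mathfrak L_1^+(\mathfrak h)$ for its positive cone. The pairing $\operatorname{tr}(A\sigma)$ identifies $\mathfrak L(\mathfrak h)$ with the dual of $\mathfrak L_1(\mathfrak h)$. Recall that $\operatorname{tr}(A|x\rangle\langle y|)=\langle y,Ax\rangle$ and $\||x\rangle\langle y|\|_1=\|x\|\|y\|$. Vector-valued integrals are Bochner integrals, and $K$ denotes a constant that may vary.

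Let $\mathfrak h_C$ be the separable Hilbert space $\mathcal D(C)$ with $\|x\|_C^2=\|x\|^2+\|Cx\|^2$. Put $\|x\|_C=\infty$ for $x\notin\mathcal D(C)$. By the spectral theorem, the bounded operators $C_n=I+\min(C^2,n)$ satisfy

$$
\langle x,C_nx\rangle\uparrow\|x\|_C^2\qquad\text{for all }x\in\mathfrak h. \tag{1.5}
$$

In particular $\|\cdot\|_C$ is Borel on $\mathfrak h$, and so every ball of $\mathfrak h_C$ is a Borel subset of $\mathfrak h$. Therefore the map $\pi_C:\mathfrak h\to\mathfrak h_C$, equal to the identity on $\mathcal D(C)$ and to $0$ elsewhere, is Borel.

We write $\xi\in L^2_C$ when $\xi$ is an $\mathfrak h$-valued random variable, on some probability space, with $\mathbb E\|\xi\|_C^2<\infty$. Unbounded operators are applied to $\xi$ through $\pi_C(\xi)$, which equals $\xi$ a.s.

## 2. Adjoint quantum master equation

Throughout, $C$ is a positive self-adjoint operator whose domain is contained in the domains of $G,L_1,L_2,\dots$.

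**Definition 2.1.** A *$C$-solution* of (1.3) on $[0,T]$ is a continuous adapted $\mathfrak h$-valued process $X$ that satisfies (1.3) in integral form and has $\sup_{t\le T}\mathbb E\|X_t\|_C^2<\infty$. A $C$-solution $Y$ of (1.4) is defined in the same way, with the additional requirement $\|Y_t\|=1$.

**Hypothesis 1.**

- **(H1)** $G$ is bounded from $\mathfrak h_C$ to $\mathfrak h$.
- **(H2)** $2\Re\langle x,Gx\rangle+\sum_k\|L_kx\|^2=0$ for all $x\in\mathcal D(C)$.
- **(H3)** For every $x\in\mathcal D(C)$ and $T>0$, equation (1.3) has a $C$-solution on $[0,T]$ with $X_0=x$, on some filtered probability space.

**Remark 2.1.** Hypothesis 2 of [10] consists of (H1), (H2) and a stronger form of (H3), which asks for existence and uniqueness on a given probability space and for random initial data. The definition of solution in [10] also requires $\mathbb E\|X_t\|^2\le\mathbb E\|X_0\|^2$, but equality is automatic by Lemma 6.2. Lyapunov conditions that imply (H3) can be found in [7].

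For $A\in\mathfrak L(\mathfrak h)$ and $x,y\in\mathcal D(C)$, set

$$
\mathcal L(A)[x,y]=\langle x,AGy\rangle+\langle Gx,Ay\rangle+\sum_{k=1}^\infty\langle L_kx,AL_ky\rangle .
$$

**Definition 2.2.** A *$C$-solution* of (1.2) with initial datum $A$ is a family $(\mathcal A_t)_{t\ge0}$ in $\mathfrak L(\mathfrak h)$, bounded on compact time intervals, such that $\mathcal A_0=A$ and $\frac{d}{dt}\langle x,\mathcal A_ty\rangle=\mathcal L(\mathcal A_t)[x,y]$ for all $x,y\in\mathcal D(C)$ and $t\ge0$.

**Theorem 2.1.** *Assume Hypothesis 1, and let $A\in\mathfrak L(\mathfrak h)$. Then (1.2) has exactly one $C$-solution $(\mathcal T_t(A))_{t\ge0}$ with initial datum $A$, and $\|\mathcal T_t(A)\|\le\|A\|$. If $X(x)$ and $X(y)$ are $C$-solutions of (1.3) on $[0,T]$, starting at $x$ and $y$ and driven by the same Wiener processes, then*

$$
\langle x,\mathcal T_t(A)y\rangle=\mathbb E\langle X_t(x),AX_t(y)\rangle,\qquad t\le T. \tag{2.1}
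$$

*Proof.* See Section 6.2. ∎

## 3. Probabilistic representations of regular density operators

The following notion is due to Chebotarev, García and Quezada [3]. We absorb the weights of the definition used in [10] into the vectors.

**Definition 3.1.** An operator $\varrho\in\mathfrak L_1^+(\mathfrak h)$ is *$C$-regular* if $\varrho=\sum_j|v_j\rangle\langle v_j|$ for a countable family with $\sum_j\|v_j\|_C^2<\infty$.

Define the energy of $\varrho\in\mathfrak L_1^+(\mathfrak h)$ by $\mathcal E(\varrho)=\sup_n\operatorname{tr}(C_n\varrho)$. The next theorem collects what we need from Section 3 of [10].

**Theorem 3.1.** *Let $\varrho\in\mathfrak L_1^+(\mathfrak h)$.*

*(a) The following are equivalent: $\varrho$ is $C$-regular; $\mathcal E(\varrho)<\infty$; $\varrho=\mathbb E|\xi\rangle\langle\xi|$ for some $\xi\in L^2_C$.*

*(b) Let $\varrho=\mathbb E|\xi\rangle\langle\xi|$ with $\xi\in L^2_C$. Let $A,B$ be operators in $\mathfrak h$ whose restrictions to $\mathcal D(C)$ are bounded from $\mathfrak h_C$ to $\mathfrak h$, with $B$ closable. Then $A\varrho B^*$ is defined on the dense subspace $\mathcal D(B^*)$, and it agrees there with the trace-class operator $\mathbb E|A\xi\rangle\langle B\xi|$.*

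*Proof.* See Section 6.3. ∎

From now on, $A\varrho B^*$ denotes this bounded extension.

## 4. Quantum master equation

We begin with objective (O1).

**Theorem 4.1.** *Under Hypothesis 1, there is a unique family $(\rho_t)_{t\ge0}$ of bounded operators on $\mathfrak L_1(\mathfrak h)$ such that*

$$
\rho_t\big(\mathbb E|X_0\rangle\langle X_0|\big)=\mathbb E|X_t\rangle\langle X_t|,\qquad t\le T, \tag{4.1}
$$

*for every $T>0$ and every $C$-solution $X$ of (1.3) on $[0,T]$. This family is a strongly continuous contraction semigroup that preserves positivity, trace and $C$-regularity. Moreover, for each $T>0$ there is $K_T<\infty$ such that every $C$-regular $\varrho$ satisfies*

$$
\mathcal E(\rho_t(\varrho))\le K_T\,\mathcal E(\varrho),\qquad t\le T. \tag{4.2}
$$

*Proof.* See Section 6.4. ∎

Being bounded, $\rho_t$ commutes with expectations, which is Theorem 4.2 of [10]. The next theorem achieves objective (O2).

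**Theorem 4.2.** *Assume Hypothesis 1, and let $G,L_1,L_2,\dots$ be closable. If $\varrho$ is $C$-regular, then $t\mapsto\rho_t(\varrho)$ is continuously differentiable in trace norm and satisfies (1.1), with the series converging in trace norm. In particular, for all $t\ge0$ and $A\in\mathfrak L(\mathfrak h)$,*

$$
\rho_t(\varrho)=\varrho+\int_0^t\Big(G\rho_s(\varrho)+\rho_s(\varrho)G^*+\sum_{k}L_k\rho_s(\varrho)L_k^*\Big)ds
$$

*and*

$$
\frac{d}{dt}\operatorname{tr}\big(A\rho_t(\varrho)\big)=\operatorname{tr}\Big(A\Big(G\rho_t(\varrho)+\rho_t(\varrho)G^*+\sum_{k}L_k\rho_t(\varrho)L_k^*\Big)\Big).
$$

*Proof.* See Section 6.5. ∎

For objective (O3) we use the notion of solution from [10].

**Definition 4.1.** A semigroup $(\widehat\rho_t)_{t\ge0}$ of bounded operators on $\mathfrak L_1(\mathfrak h)$ is a *semigroup $C$-solution* of (1.1) if:

1. $\|\widehat\rho_t\|$ is bounded on compact time intervals;
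2. for all $x\in\mathcal D(C)$ and $A\in\mathfrak L(\mathfrak h)$, the function $t\mapsto\operatorname{tr}(A\widehat\rho_t(|x\rangle\langle x|))$ is continuous;
3. each of these functions has right derivative $\mathcal L(A)[x,x]$ at $t=0$.

**Theorem 4.3.** *Under Hypothesis 1, $(\rho_t)_{t\ge0}$ is the only semigroup $C$-solution of (1.1).*

*Proof.* See Section 6.6. ∎

## 5. Regular stationary solutions of quantum master equations

We turn to objective (O4). The next assumption is implied by Hypothesis 4 of [10]; see [11] for sufficient conditions.

**Hypothesis 2.** There is a probability measure $\Gamma$ on the unit sphere of $\mathfrak h$ with $\int\|x\|_C^2\,\Gamma(dx)<\infty$ and the following property. For $\Gamma$-almost every $x$, equation (1.4) has a process $Y^x$ starting at $x$ that is a $C$-solution on every $[0,T]$. The laws $P_t(x,\cdot)$ of $Y_t^x$ depend measurably on $x$, and $\int P_t(x,\cdot)\,\Gamma(dx)=\Gamma$ for all $t\ge0$.

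**Theorem 5.1.** *Assume Hypothesis 1.*

*(a) Every $C$-solution $Y$ of (1.4) on $[0,T]$ satisfies $\rho_t(\mathbb E|Y_0\rangle\langle Y_0|)=\mathbb E|Y_t\rangle\langle Y_t|$ for $t\le T$.*

*(b) If Hypothesis 2 also holds, then $\varrho_\infty=\int|x\rangle\langle x|\,\Gamma(dx)$ is a $C$-regular operator of unit trace, and $\rho_t(\varrho_\infty)=\varrho_\infty$ for all $t\ge0$.*

*Proof.* See Section 6.7. ∎

## 6. Proofs

Hypothesis 1 is in force, except in Section 6.3, where it is not needed. Besides basic functional analysis and scalar stochastic calculus, we use the following textbook result ([5], Proposition II.3.14 and Theorem II.3.15).

**Lumer–Phillips theorem.** *Let $S$ be a densely defined operator in a Banach space that is dissipative, meaning $\|\lambda z-Sz\|\ge\lambda\|z\|$ for all $\lambda>0$ and $z\in\mathcal D(S)$. Then $S$ is closable. If $I-S$ has dense range, then the closure of $S$ generates a strongly continuous contraction semigroup.*

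### 6.1. Construction of the semigroup

Let $\mathfrak D$ be the linear span of the operators $|x\rangle\langle y|$ with $x,y\in\mathcal D(C)$. It is dense in $\mathfrak L_1(\mathfrak h)$. By polarization, it is also spanned by the operators $|x\rangle\langle x|$ with $x\in\mathcal D(C)$. Set

$$
\mathcal L_0(|x\rangle\langle y|)=|Gx\rangle\langle y|+|x\rangle\langle Gy|+\sum_{k=1}^\infty|L_kx\rangle\langle L_ky| .
$$

Conditions (H1) and (H2) give $\sum_k\|L_kx\|^2\le2\|x\|\|Gx\|\le K\|x\|_C^2$. By the Cauchy–Schwarz inequality, the series converges absolutely in trace norm and

$$
\|\mathcal L_0(|x\rangle\langle y|)\|_1\le K\|x\|_C\|y\|_C. \tag{6.1}
$$

The defining expression is linear in $x$ and antilinear in $y$, so it defines a linear operator $\mathcal L_0:\mathfrak D\to\mathfrak L_1(\mathfrak h)$. Note that

$$
\operatorname{tr}\big(A\mathcal L_0(|y\rangle\langle x|)\big)=\mathcal L(A)[x,y]. \tag{6.2}
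$$

**Lemma 6.1.** *The operator $\mathcal L_0$ is dissipative.*

*Proof.* Take $\sigma\in\mathfrak D$ with singular value decomposition $\sigma=\sum_{j=1}^ms_j|u_j\rangle\langle v_j|$. Here $s_j>0$, and each of the families $(u_j)$, $(v_j)$ is orthonormal. The vectors $u_j=\sigma v_j/s_j$ and $v_j=\sigma^*u_j/s_j$ lie in $\mathcal D(C)$.

The contraction $U=\sum_j|v_j\rangle\langle u_j|$ satisfies $Uu_j=v_j$, $U^*v_j=u_j$ and $\operatorname{tr}(U\sigma)=\|\sigma\|_1$. Hence

$$
\begin{aligned}
\Re\operatorname{tr}\big(U\mathcal L_0(|u_j\rangle\langle v_j|)\big)
&=\Re\langle u_j,Gu_j\rangle+\Re\langle Gv_j,v_j\rangle+\sum_k\Re\langle L_kv_j,UL_ku_j\rangle\\
&\le\Re\langle u_j,Gu_j\rangle+\Re\langle v_j,Gv_j\rangle+\tfrac12\sum_k\big(\|L_ku_j\|^2+\|L_kv_j\|^2\big)=0
\end{aligned}
$$

by (H2). Multiplying by $s_j$ and summing gives $\Re\operatorname{tr}(U\mathcal L_0\sigma)\le0$. Thus, for $\lambda>0$,

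$$
\|\lambda\sigma-\mathcal L_0\sigma\|_1\ge\Re\operatorname{tr}\big(U(\lambda\sigma-\mathcal L_0\sigma)\big)\ge\lambda\|\sigma\|_1 .\qquad ∎
$$

Let $\mathcal L_*$ be the closure of $\mathcal L_0$, and give $\mathcal D(\mathcal L_*)$ the graph norm. By (6.1), the map $x\mapsto|x\rangle\langle x|$ is continuous from $\mathfrak h_C$ to this Banach space, with norm at most $K\|x\|_C^2$. For $\xi\in L_C^2$, the operator $|\xi\rangle\langle\xi|$ is therefore Bochner integrable in $\mathcal D(\mathcal L_*)$, and

$$
\mathbb E|\xi\rangle\langle\xi|\in\mathcal D(\mathcal L_*),\qquad \mathcal L_*\big(\mathbb E|\xi\rangle\langle\xi|\big)=\mathbb E\,\mathcal L_0(|\xi\rangle\langle\xi|). \tag{6.3}
$$

The next lemma is our only use of stochastic calculus.

**Lemma 6.2.** *Let $Z$ be a $C$-solution of (1.3) or of (1.4) on $[0,T]$, and put $\sigma_t=\mathbb E|Z_t\rangle\langle Z_t|$. Then $t\mapsto\sigma_t$ is Bochner integrable in $\mathcal D(\mathcal L_*)$, and*

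$$
\sigma_t=\sigma_0+\int_0^t\mathcal L_*\sigma_s\,ds,\qquad t\le T. \tag{6.4}
$$

*Moreover, $\|\sigma_t\|_1=\mathbb E\|Z_t\|^2$ is constant.*

*Proof.* The process $\pi_C(Z)$ is jointly measurable in $\mathfrak h_C$, and $\sup_{t\le T}\mathbb E\|Z_t\|_C^2<\infty$. The integrability of $\sigma$ thus follows from Fubini's theorem in $\mathcal D(\mathcal L_*)$.

Put $a_k=0$ in the case of (1.3), and $a_k=a_k(Z_t)$ in the case of (1.4). Fix $u\in\mathfrak h$, and write $\alpha=\langle u,Z_t\rangle$, $\beta_k=\langle u,L_kZ_t\rangle$ and $\gamma=\langle u,GZ_t\rangle$. In both cases,

$$
d\alpha=\Big(\gamma+\sum_k\big(a_k\beta_k-\tfrac12a_k^2\alpha\big)\Big)dt+\sum_k(\beta_k-a_k\alpha)\,dW^k .
$$

In the nonlinear case, $\|Z_t\|=1$ gives $\sum_ka_k^2\le\sum_k\|L_kZ_t\|^2\le K\|Z_t\|_C$. So in both cases the drift and the $\ell^2$ norm of the diffusion coefficients are at most $K\|u\|\|Z_t\|_C$. Doob's inequality now gives $\mathbb E\sup_{t\le T}|\alpha_t|^2<\infty$.

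Apply Itô's formula to $|\alpha|^2$. Since the $a_k$ are real,

$$
2\Re\,\bar\alpha\big(a_k\beta_k-\tfrac12a_k^2\alpha\big)+|\beta_k-a_k\alpha|^2=|\beta_k|^2 .
$$

The drift of $|\alpha|^2$ is therefore $2\Re(\bar\alpha\gamma)+\sum_k|\beta_k|^2=\langle u,\mathcal L_0(|Z_t\rangle\langle Z_t|)u\rangle$. In other words,

$$
M_t=|\alpha_t|^2-|\alpha_0|^2-\int_0^t\langle u,\mathcal L_0(|Z_s\rangle\langle Z_s|)u\rangle\,ds
$$

is a local martingale. By (6.1) and the maximal bound above, $\sup_{t\le T}|M_t|$ is integrable, so $\mathbb EM_t=0$. In view of (6.3), the two sides of (6.4) have the same quadratic form at every $u$. They are therefore equal.

Finally, (H2) and (6.3) give $\operatorname{tr}\mathcal L_*\sigma_s=0$, so $\operatorname{tr}\sigma_t$ is constant. ∎

**Lemma 6.3.** *The operator $\mathcal L_*$ generates a strongly continuous contraction semigroup $(\rho_t)_{t\ge0}$. In the setting of Lemma 6.2, $\sigma_t=\rho_t(\sigma_0)$ for $t\le T$.*

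*Proof.* Suppose that $A\in\mathfrak L(\mathfrak h)$ annihilates the range of $I-\mathcal L_0$. Passing to the closure, we get $\operatorname{tr}(A\mathcal L_*\sigma)=\operatorname{tr}(A\sigma)$ for all $\sigma\in\mathcal D(\mathcal L_*)$.

Given $x\in\mathcal D(C)$ and $T>0$, apply Lemma 6.2 to a solution provided by (H3). The function $f(t)=\operatorname{tr}(A\sigma_t)$ satisfies $f(t)=\langle x,Ax\rangle+\int_0^tf(s)\,ds$. Hence

$$
e^T|\langle x,Ax\rangle|=|f(T)|\le\|A\|\|x\|^2 .
$$

As $T$ is arbitrary, $\langle x,Ax\rangle=0$ on $\mathcal D(C)$, and so $A=0$. By the Hahn–Banach theorem, $I-\mathcal L_0$ has dense range. Lemma 6.1 and the Lumer–Phillips theorem give the first assertion.

For the second, put $w_t=\int_0^t(\sigma_s-\rho_s(\sigma_0))\,ds$. By Lemma 6.2, $w$ is continuously differentiable in $\mathfrak L_1(\mathfrak h)$, takes values in $\mathcal D(\mathcal L_*)$, and satisfies

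$$
\mathcal L_*w_t=(\sigma_t-\sigma_0)-(\rho_t(\sigma_0)-\sigma_0)=w_t' .
$$

Thus $s\mapsto\rho_{t-s}(w_s)$ has zero derivative on $[0,t]$, and $w_t=\rho_t(w_0)=0$. Differentiating yields $\sigma_t=\rho_t(\sigma_0)$. ∎

### 6.2. Proof of Theorem 2.1

Let $\mathcal T_t$ be the adjoint of $\rho_t$, so that $\operatorname{tr}(\mathcal T_t(A)\sigma)=\operatorname{tr}(A\rho_t(\sigma))$. The following lemma serves for both uniqueness theorems.

**Lemma 6.4.** *Let $(\mathcal A_t)_{t\ge0}$ be a family in $\mathfrak L(\mathfrak h)$ that is bounded on compact time intervals. Suppose that, for every $\sigma\in\mathfrak D$, the function $t\mapsto\operatorname{tr}(\mathcal A_t\sigma)$ is continuous and has right derivative $\operatorname{tr}(\mathcal A_t\mathcal L_0\sigma)$. Then $\mathcal A_t=\mathcal T_t(\mathcal A_0)$.*

*Proof.* By density and local boundedness, $t\mapsto\operatorname{tr}(\mathcal A_t\sigma)$ is continuous for every $\sigma\in\mathfrak L_1(\mathfrak h)$. A continuous function with a continuous right derivative is continuously differentiable. Hence

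$$
\operatorname{tr}(\mathcal A_t\sigma)=\operatorname{tr}(\mathcal A_0\sigma)+\int_0^t\operatorname{tr}(\mathcal A_s\mathcal L_*\sigma)\,ds \tag{6.5}
$$

for $\sigma\in\mathfrak D$, and by closure for all $\sigma\in\mathcal D(\mathcal L_*)$.

Fix $\sigma\in\mathcal D(\mathcal L_*)$, and consider the continuous function $g(s)=\operatorname{tr}(\mathcal A_{t-s}\rho_s(\sigma))$ on $[0,t]$. We have

$$
g(s+h)-g(s)=\operatorname{tr}\big(\mathcal A_{t-s-h}(\rho_{s+h}(\sigma)-\rho_s(\sigma))\big)+\operatorname{tr}\big((\mathcal A_{t-s-h}-\mathcal A_{t-s})\rho_s(\sigma)\big).
$$

Divide by $h$ and let $h\to0$. The first term tends to $\operatorname{tr}(\mathcal A_{t-s}\mathcal L_*\rho_s(\sigma))$, and by (6.5) the second tends to its negative. So $g(0)=g(t)$, that is, $\operatorname{tr}(\mathcal A_t\sigma)=\operatorname{tr}(\mathcal A_0\rho_t(\sigma))$. Since $\mathcal D(\mathcal L_*)$ is dense, the lemma follows. ∎

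*Proof of Theorem 2.1.* Since $\rho_t$ is a contraction, $\|\mathcal T_t(A)\|\le\|A\|$. For $x,y\in\mathcal D(C)$, equation (6.2) gives

$$
\frac{d}{dt}\langle x,\mathcal T_t(A)y\rangle=\operatorname{tr}\big(A\rho_t(\mathcal L_0(|y\rangle\langle x|))\big)=\mathcal L(\mathcal T_t(A))[x,y].
$$

So $\mathcal T(A)$ is a $C$-solution of (1.2). By (6.2) and Lemma 6.4, it is the only one.

For $c\in\mathbb C$, the process $Z=X(x)+cX(y)$ is a $C$-solution of (1.3). Lemma 6.3 yields $\langle Z_0,\mathcal T_t(A)Z_0\rangle=\mathbb E\langle Z_t,AZ_t\rangle$, and polarization gives (2.1). ∎

### 6.3. Proof of Theorem 3.1

(a) By (1.5) and monotone convergence,

$$
\mathcal E\Big(\sum_j|v_j\rangle\langle v_j|\Big)=\sum_j\|v_j\|_C^2,\qquad \mathcal E\big(\mathbb E|\xi\rangle\langle\xi|\big)=\mathbb E\|\xi\|_C^2 \tag{6.6}
$$

whenever $\sum_j\|v_j\|^2$ and $\mathbb E\|\xi\|^2$ are finite. So each of the other two conditions implies $\mathcal E(\varrho)<\infty$.

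Conversely, let $\mathcal E(\varrho)<\infty$; we may assume $\varrho\ne0$. Take a spectral decomposition $\varrho=\sum_j\lambda_j|u_j\rangle\langle u_j|$ with $\lambda_j>0$. By (6.6), $\sum_j\lambda_j\|u_j\|_C^2<\infty$, so $\varrho$ is $C$-regular. The random variable equal to $(\operatorname{tr}\varrho)^{1/2}u_j$ with probability $\lambda_j/\operatorname{tr}\varrho$ belongs to $L^2_C$ and represents $\varrho$.

(b) The domain of $B^*$ is dense because $B$ is closable. For $y\in\mathcal D(B^*)$,

$$
\varrho B^*y=\mathbb E\big(\langle\xi,B^*y\rangle\xi\big)=\mathbb E\big(\langle B\xi,y\rangle\xi\big).
$$

The last integral converges in $\mathfrak h_C$, on which $A$ is bounded. Hence $\varrho B^*y\in\mathcal D(C)$ and $A\varrho B^*y=\mathbb E(\langle B\xi,y\rangle A\xi)$. Since $\mathbb E\|A\xi\|\|B\xi\|<\infty$, the operator $\mathbb E|A\xi\rangle\langle B\xi|$ is trace class. ∎

### 6.4. Proof of Theorem 4.1

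The semigroup of Lemma 6.3 satisfies (4.1). By (H3), formula (4.1) determines $\rho_t(|x\rangle\langle x|)$ for all $x\in\mathcal D(C)$, which proves uniqueness. It also shows, with Lemma 6.2, that $\rho_t(|x\rangle\langle x|)$ is nonnegative with trace $\|x\|^2$. This extends to all $x\in\mathfrak h$ by continuity. By spectral decomposition and linearity, $\rho_t$ preserves positivity and trace.

It remains to prove (4.2). Fix $T>0$. The operators $\mathcal T_t(C_n)$ are bounded and nonnegative. For $x\in\mathcal D(C)$, take $X$ from (H3). Then, for all $n$ and $t\le T$,

$$
\|\mathcal T_t(C_n)^{1/2}x\|^2=\mathbb E\langle X_t,C_nX_t\rangle\le\sup_{s\le T}\mathbb E\|X_s\|_C^2<\infty .
$$

The uniform boundedness principle on $\mathfrak h_C$ gives a constant $K_T$ such that $\langle x,\mathcal T_t(C_n)x\rangle\le K_T\|x\|_C^2$ for all $x\in\mathcal D(C)$, all $n$ and all $t\le T$. For a $C$-regular operator $\varrho=\sum_j|v_j\rangle\langle v_j|$, it follows from (6.6) that

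$$
\operatorname{tr}(C_n\rho_t(\varrho))=\sum_j\langle v_j,\mathcal T_t(C_n)v_j\rangle\le K_T\,\mathcal E(\varrho).
$$

Taking the supremum over $n$ gives (4.2). By Theorem 3.1(a), $\rho_t(\varrho)$ is $C$-regular. ∎

### 6.5. Proof of Theorem 4.2

By Theorem 3.1(a) and (6.3), $\varrho$ lies in the domain of the generator $\mathcal L_*$. Hence $t\mapsto\rho_t(\varrho)$ is continuously differentiable in trace norm, with derivative $\mathcal L_*\rho_t(\varrho)$.

Fix $t$. Since $\rho_t(\varrho)$ is $C$-regular, it equals $\mathbb E|\eta\rangle\langle\eta|$ for some $\eta\in L^2_C$. By (6.3),

$$
\mathcal L_*\rho_t(\varrho)=\mathbb E|G\eta\rangle\langle\eta|+\mathbb E|\eta\rangle\langle G\eta|+\sum_k\mathbb E|L_k\eta\rangle\langle L_k\eta| .
$$

The series converges absolutely in trace norm because $\sum_k\mathbb E\|L_k\eta\|^2<\infty$. Theorem 3.1(b) identifies these terms with those on the right-hand side of (1.1). ∎

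### 6.6. Proof of Theorem 4.3

The semigroup $\rho$ satisfies Definition 4.1, by Lemma 6.3 and (6.2).

Let $\widehat\rho$ be any semigroup $C$-solution. Fix $A\in\mathfrak L(\mathfrak h)$ and put $\mathcal A_t=\widehat\rho_t^{\,*}(A)$. This family is locally bounded by condition 1. For $\sigma\in\mathfrak D$, the function $t\mapsto\operatorname{tr}(\mathcal A_t\sigma)$ is continuous by condition 2. The semigroup law and condition 3, applied to $\mathcal A_t$, give

$$
\frac{\operatorname{tr}(\mathcal A_{t+h}\sigma)-\operatorname{tr}(\mathcal A_t\sigma)}{h}=\frac{\operatorname{tr}\big(\mathcal A_t(\widehat\rho_h(\sigma)-\sigma)\big)}{h}\longrightarrow\operatorname{tr}(\mathcal A_t\mathcal L_0\sigma)\qquad\text{as }h\downarrow0 .
$$

Lemma 6.4 shows that $\widehat\rho_t^{\,*}(A)=\mathcal T_t(A)$. As $A$ is arbitrary, $\widehat\rho_t=\rho_t$. ∎

### 6.7. Proof of Theorem 5.1

Part (a) is contained in Lemma 6.3. In part (b), $\varrho_\infty$ has unit trace and is $C$-regular by Theorem 3.1(a). Using the boundedness of $\rho_t$, then part (a), and then the invariance of $\Gamma$, we get

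$$
\rho_t(\varrho_\infty)=\int\rho_t(|x\rangle\langle x|)\,\Gamma(dx)=\iint|y\rangle\langle y|\,P_t(x,dy)\,\Gamma(dx)=\varrho_\infty .\qquad ∎
$$
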